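\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{{\bm r}}
\newcommand{\hq}{\hat{\bm q}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\tm}{\tau_{\rm micro}}

\begin{document}

\title{Ionic conduction and viscous flow in a fluctuating mosaic:\\
How far can they decouple?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The viscosity and the intrinsic ionic conductivity of a supercooled
melt are bounded from both sides, for local relaxation rates that
evolve by an arbitrary Markov dynamics obeying detailed balance. Force
balance and charge conservation are treated exactly. Nothing is assumed
about the lifetime or the spatial correlations of the heterogeneities.
Each macroscopic relaxation rate is shown to lie between values
computed from two static composites, which are read off the
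rearrangements accumulated in one time window of any length. The
estimate $\la\tau\ra\la\tau^{-1}\ra$ of the decoupling is recovered as
a crude ceiling. We obtain a new ceiling, set by the size of the
rearranged clusters, in which repeated rearrangements do not count. For
independent regions, we find the exact extremes of both relaxation
times over all exchange dynamics compatible with a given barrier
distribution. We also derive a closed-form ceiling and the
low-temperature decoupling exponent, which does not depend on the
exchange dynamics.
\end{abstract}

\maketitle

\section{Introduction}

A deeply supercooled liquid is a patchwork of regions whose relaxation
rates differ by orders of magnitude. The pattern is not permanent: slow
regions become fast, fast ones become slow, and a rearrangement in one
place alters the barriers nearby \cite{Ediger}. This heterogeneity is
the usual suspect when transport coefficients part ways on cooling. In
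molten calcium potassium nitrate, for example, the ratio
\begin{equation}
R=\tau_s/\tau_\sigma
\end{equation}
of the shear and conductivity relaxation times approaches $10^4$ at the
glass transition \cite{Howell}.

Lubchenko \cite{L07} proposed that a single distribution of structural
relaxation times $\tau$ accounts for such ratios. He argued that the
viscosity averages the time while the conductivity averages the rate,
so that $R$ is given by
\begin{equation}\label{R0}
R_0=\la\tau\ra\la\tau^{-1}\ra .
\end{equation}
With the barrier distribution of the Random First Order Transition
(RFOT) theory \cite{XW}, $R_0$ reaches about four decades, which he
offered as the limit of intrinsic decoupling. The argument treats each
region separately. But a fast region enclosed by slow ones stops
conducting once its boundary has charged up. What it contributes
thereafter depends on how the pattern of rates evolves.

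Other treatments address this difficulty in special cases. For a {\em
frozen} pattern, critical-path arguments \cite{AHL,LL} and the
coherent-potential approximation \cite{SRM} assign conduction and flow
to two different percolation thresholds; see also
Refs.~\cite{Dyre,Gao}. Finite lifetimes have been introduced through
renewal models and effective-medium approximations \cite{DRN,Zwanzig}.
Tracer diffusion has been studied in kinetically constrained
\cite{JGC,BT} and elastoplastic \cite{Tahaei} models. For a random
walker, there are rigorous diffusivity bounds in dynamical percolation,
where bonds are refreshed independently at a common rate \cite{PSS,Gu},
and diffusive estimates and limit theorems in more general environments
\cite{HH,MO,BR}. To our knowledge, no two-sided reduction to static
problems has been available for flow and conduction under general
equilibrium dynamics.

Here we supply one. Let $N_t(\br)$ be the local relaxation rate
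integrated over a window of length $t$. Let $\cK_\sigma[\kappa]$ and
$\cK_s[\kappa]$ be the effective conductivity and fluidity of a static
composite with local coefficient $\kappa(\br)$. Our main result is
that, for every $t>0$ and for $i=\sigma,s$,
\begin{equation}\label{main}
\boxed{\;\cK_i[1-e^{-N_t}]\;\le\;\frac{t}{\tau_i}\;\le\;
\cK_i[2+N_t]-2\;}
\end{equation}
The constant 2 cannot be lowered. The right side never exceeds the
value $t\la\tau^{-1}\ra$ of Ref.~\cite{L07}, and it can be
exponentially smaller.

The model and the left inequality, which limits the viscosity, are
presented in Section~\ref{visc}. The right inequality, which limits the
conductivity, is derived in Section~\ref{cond}. In Section~\ref{barrier}
we turn these into ceilings on $R$ and show that, for independent
regions, the two sides of Eq.~(\ref{main}) give the same activation
barriers. The static estimates needed there are proved in the Appendix.

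\section{Viscosity}
\label{visc}

Denote by $X_t$ the structure of the infinite liquid, described in as
much detail as one wishes. We take $X_t$ to be a stationary, spatially
homogeneous Markov process that obeys detailed balance. Its transition
operator is then $e^{-tL}$, where $L\ge0$ is self-adjoint and $L1=0$.
The structure determines a local relaxation rate $k(\br,t)$, with
$0\le k\le1/\tm$. The rate itself need not be Markovian. Frozen
mosaics, trap models, diffusing defects, and kinetically constrained
models all fit this description. As in Ref.~\cite{L07}, transport is
slaved to the structure, so a weak drive does not affect $X_t$.

All fields below are statistically homogeneous. Their scalar product is
$(f,g)=\la f\cdot g\ra$, and $\|f\|^2=(f,f)$. Unless stated otherwise,
a field may depend on the whole history of $X$.

A region that felt no reaction from its surroundings would relax as
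$e^{-N_t}$, where $N_t=\int_0^tk\,dt'$. By the Feynman--Kac formula,
\begin{equation}\label{FK}
(f,e^{-tH}g)=\la e^{-N_t}f(X_0)\cdot g(X_t)\ra,\qquad H=k+L .
\end{equation}
Since $H$ is self-adjoint and nonnegative, the local relaxation
function is a mixture of exponentials:
\begin{equation}\label{P}
P(t)\equiv\la e^{-N_t}\ra=(1,e^{-tH}1)=\la e^{-t/\tau}\ra .
\end{equation}
This defines the distribution of $\tau$, and thus of the barriers
$F=k_BT\ln(\tau/\tm)$, in the presence of exchange. For a frozen
pattern, $\tau=1/k$. In general,
\begin{equation}\label{mom}
\nu\equiv\la\tau^{-1}\ra=\la k\ra,\qquad \la\tau\ra=(1,H^{-1}1).
\end{equation}
We assume that $\la\tau\ra$ is finite.

Let the liquid be incompressible, with a uniform high-frequency modulus
$G_\infty$. The traceless stress $e$ and the strain rate $d$ obey the
local Maxwell law
\begin{equation}\label{maxwell}
\partial_te+ke=2G_\infty d .
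\end{equation}
At $t=0$ we apply a mean stress $e_0$, normalized to $|e_0|=1$, and
write $e=e_0+u$. Force balance requires that the divergence of $u$ be a
pressure gradient. At a wavevector of direction $\hq$, this means that
${\bm w}=(1-\hq\hq)u\hq$ vanishes. The orthogonal projector on such
fields is
\begin{equation}\label{Gs}
\Gamma u=u-\hq{\bm w}-{\bm w}\hq ,
\end{equation}
with $\Gamma=0$ at zero wavevector. It annihilates precisely the
uniform tensors and the strain rates of incompressible flows. Being
built from translations, it commutes with $L$ and with averaging over
histories at a given $X_t$. Applying $\Gamma$ to Eq.~(\ref{maxwell})
gives
\begin{equation}\label{eom}
\partial_tu=-\Gamma k(e_0+u),\qquad u(0)=0 .
\end{equation}
The mean flow is measured by $J(t)=(e_0,ke)$, and the viscosity is
$\eta=G_\infty\tau_s$, where $1/\tau_s=J(\infty)$.

To compute $J$, let $\bar u(t)$ be the average of $u(t)$ over the
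histories that end in a given structure. The field $e(t')$ is fixed by
the history up to $t'$. Hence, for $t'<t$, the Markov property gives
\[
\la f(X_t)\cdot\Gamma ke(t')\ra=
\big(e^{-(t-t')L}f,\;\Gamma k[e_0+\bar u(t')]\big).
\]
Integrating Eq.~(\ref{eom}) and using the self-adjointness of $L$, we
obtain
\[
\bar u(t)=-\int_0^te^{-(t-t')L}\,\Gamma k[e_0+\bar u(t')]\,dt' .
\]
This is the integral form of $\partial_t\bar u=-A\bar u-b$, with
$A=L+\Gamma k\Gamma\ge0$ and $b=\Gamma ke_0$. Therefore
\begin{equation}\label{J}
J(t)=\nu+(b,\bar u)=\nu-\int_0^t(b,e^{-t'A}b)\,dt' .
\end{equation}
Note that $J(t)$ never increases. Its limit is $\nu-(b,A^{-1}b)$, which
is the infimum of $\nu+2(b,u)+(u,Au)$. Since $Le_0=0$, this reads
\begin{equation}\label{var}
\frac1{\tau_s}=\inf_{u=\Gamma u}\big(e_0+u,\;H(e_0+u)\big),
\end{equation}
where the trial field $u$ depends only on the present structure.
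Variational formulas of this kind are familiar for tracers in
reversible environments \cite{KV,BT}. At $L=0$, Eq.~(\ref{var}) reduces
to the usual definition \cite{Milton} of the effective coefficient of a
static composite,
\begin{equation}\label{K}
\cK[\kappa]=\inf_{u=\Gamma u}\la\kappa\,|e_0+u|^2\ra .
\end{equation}
In Eq.~(\ref{K}) one may allow $u$ to depend on more than the pattern
$\kappa(\br)$. The infimum is unaffected, because averaging $u$ at fixed
pattern cannot raise the functional.

Two limits on the viscosity follow. First, every trial field
$e=e_0+u$ has $(e_0,e)=1$. The Schwarz inequality gives
$1\le(e_0,H^{-1}e_0)(e,He)$, and so
\begin{equation}\label{wiener}
\tau_s\le\la\tau\ra .
\end{equation}
The viscosity of Ref.~\cite{L07} is thus an upper bound for any
exchange dynamics.

The second limit takes the geometry into account. Time reversal leaves
$N_t$ unchanged and interchanges $X_0$ and $X_t$. Using
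$2f\cdot g\le|f|^2+|g|^2$ in Eq.~(\ref{FK}), we find
\[
(e,e^{-tH}e)\le\la e^{-N_t}|e(X_0)|^2\ra .
\]
Because $tH\ge1-e^{-tH}$, it follows that
\begin{equation}\label{lower}
t\,(e,He)\ge\la(1-e^{-N_t})|e(X_0)|^2\ra\ge\cK[1-e^{-N_t}] .
\end{equation}
Minimizing over $e$ proves the left inequality in Eq.~(\ref{main}).

\section{Ionic Conductivity}
\label{cond}

Now let $e$ be the electric field and $\epsilon_\infty$ the uniform
high-frequency permittivity. Conduction is intrinsic when the local
conductivity is proportional to the structural rate; we write it as
$\epsilon_\infty k$. The field is curl-free, while charge conservation
makes the total current $\epsilon_\infty(\partial_te+ke)$
divergence-free. We arrive at Eq.~(\ref{eom}) again, with
\begin{equation}\label{Ge}
\Gamma=\hq\hq
\end{equation}
in place of Eq.~(\ref{Gs}). The dc conductivity is
$\sigma=\epsilon_\infty/\tau_\sigma$, where $1/\tau_\sigma=J(\infty)$.
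The form of the projector played no role in
Eqs.~(\ref{J})--(\ref{lower}), so they hold for $\tau_\sigma$ too. (In
Ref.~\cite{L07} the local conductivity carries a further factor
$\lambda$ of order unity, set by the dielectric strength. By
Eq.~(\ref{var}), this would multiply $\sigma$ by a number between 1 and
$\lambda$.)

The choice $u=0$ in Eq.~(\ref{var}) gives $1/\tau_\sigma\le\nu$. With
Eq.~(\ref{wiener}), this proves $R\le R_0$. Equality holds for a frozen
stack of layers, when both the field and the shear act within the plane
of the layers. In that case $b=0$ for conduction, and
$e=e_0\tau/\la\tau\ra$ is an admissible stress. Any improvement on
$R_0$ must therefore use spatial information.

To bring in such information, consider the charge passed by time $t$,
$Q=\int_0^tJ\,dt'$. Since $J$ never increases,
\begin{equation}\label{Qlow}
t/\tau_\sigma\le Q .
\end{equation}
Take any field $\psi=\Gamma\psi$ that is constant in time, and put
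$f=e_0+\psi$. We are free to choose $\psi$ with hindsight, knowing all
the rearrangements in the window. Multiply Eq.~(\ref{eom}) by $u$ and
by $\psi$ in turn, and integrate over time:
\begin{align}
\int_0^t(e,ke)\,dt'&=Q-\tfrac12\|u(t)\|^2,\label{id1}\\
\int_0^t(f,ke)\,dt'&=Q-(\psi,u(t)).\label{id2}
\end{align}
Inserting these into $\int_0^t(e-f,k(e-f))\,dt'\ge0$ yields
\begin{align}
Q&\le(f,N_tf)+2(\psi,u(t))-\tfrac12\|u(t)\|^2\nonumber\\
&\le(f,N_tf)+2\|\psi\|^2\nonumber\\
&=\la(2+N_t)|f|^2\ra-2 .\label{upper}
\end{align}
The second line follows by completing the square, and the third from
$\|f\|^2=1+\|\psi\|^2$. Minimizing over $\psi$ and using
Eq.~(\ref{Qlow}) proves the right inequality in Eq.~(\ref{main}). The
same steps apply to $\tau_s$.

Setting $\psi=0$ in Eq.~(\ref{upper}) returns $t\nu$. The gain comes
from choosing $f$ to vanish where $N_t$ is large. It then does not
matter how many times those regions have rearranged.

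Both sides of Eq.~(\ref{main}) are exact in the extreme regimes. For a
frozen pattern, $N_t=kt$. After division by $t$, the left side tends to
$\cK[k]$ as $t\to0$, and the right side does so as $t\to\infty$. If
exchange is so fast that $N_t=\nu t$ everywhere, both sides give $\nu$
as $t\to0$.

To see that the constant is optimal, suppose the upper bound held in
the form $\cK[c+N_t]-c$. Divide space into identical cells with
$k=\nu(1+\theta s)$, where $\theta\ll1$. Let $s=\pm1$ flip
independently in each cell, with autocorrelation $e^{-\gamma t}$. Then
$Lb=\gamma b$. To second order in $\theta$, and with
$\Lambda=\|\Gamma se_0\|^2>0$, Eqs.~(\ref{J}) and (\ref{K}) give
\begin{align*}
\frac t{\tau_i}&=\nu t-\frac{\Lambda\theta^2\nu^2t}{\nu+\gamma},\\
\cK[c+N_t]-c&=\nu t-\frac{\Lambda\,{\rm Var}\,N_t}{c+\nu t},
\end{align*}
where ${\rm Var}\,N_t=2\theta^2\nu^2(\gamma t-1+e^{-\gamma
t})/\gamma^2$. Letting $\nu\to0$ and then $\gamma t\to\infty$, we see
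that the first expression can stay below the second only if $c\ge2$.

\section{Barrier distribution and the Decoupling}
\label{barrier}

We now divide the liquid into cells of the cooperative size $\xi$, with
$k$ uniform in each. It is convenient to use truncated octahedra,
i.e.\ the Voronoi cells of a randomly shifted bcc lattice. Two such
cells either share a face or do not touch, so that connectivity is
unambiguous. Lengths are measured in units of $\xi$, and $C$ denotes
constants that depend only on this tiling.

At first we allow arbitrary correlations between the cells. Fix $n>0$
and call a cell {\em relaxed} if $N_t>n$. Let $\ell_r(t)$ be the
diameter of the cluster of relaxed cells containing a given cell, or
zero if that cell is unrelaxed. Define $\ell_u(t)$ likewise for
unrelaxed cells. In the Appendix we construct trial fields that vanish
on these clusters. With them, Eq.~(\ref{main}) gives
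\begin{align}
t/\tau_\sigma&\le C\,(2+n)\,[1+\la\ell_r^2(t)\ra],\label{cl1}\\
\tau_s/t&\le C\,(1-e^{-n})^{-1}[1+\la\ell_u^4(t)\ra].\label{cl2}
\end{align}
Taking $n=1$ and recalling Eq.~(\ref{wiener}), we obtain for any $t$
and $t'$
\begin{equation}\label{ceiling}
R\le C\,\frac{1+\la\ell_r^2(t)\ra}{t}\,
\min\big\{\la\tau\ra,\;t'[1+\la\ell_u^4(t')\ra]\big\}.
\end{equation}
The mean rate $\la\tau^{-1}\ra$ has dropped out. A large intrinsic
decoupling requires extended relaxed clusters: at any time
$t\gg\la\tau\ra/R$, their root mean square diameter must be at least of
order $(Rt/\la\tau\ra)^{1/2}$. Repeated events within an avalanche,
which can enhance tracer diffusion \cite{Tahaei}, cannot raise the
conductivity above this ceiling.

For the rest of the Section, let the cells be independent and
identically distributed, each with an arbitrary reversible internal
dynamics. Many such dynamics share the same $P(t)$. We ask which of
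them give the slowest and the fastest transport.

At a point in cell 0 we have $H=h_0+\sum_{c\ne0}L_c$, where
$h_c=k_c+L_c$ acts on the state of cell $c$ only. Let $\Pi_c$ project
on the subspace spanned by the vectors $e^{-th_c}1$. By Eq.~(\ref{P})
and the spectral theorem, this subspace can be identified with the
functions of a variable $\tau_c$ distributed as $\tau$. There $h_c$
acts as multiplication by $1/\tau_c$. The product $\Pi$ of all the
$\Pi_c$ leaves $e_0$ unchanged. It commutes with $h_0$ and with
translations, and hence with $\Gamma$. Dropping the nonnegative $L_c$,
\[
(e,He)\ge(e,h_0e)\ge(\Pi e,h_0\Pi e)\ge\cK_i[1/\tau].
\]
The last quantity is the rate $1/\tau_i^{\rm fr}$ of a {\em frozen}
mosaic with independent $\tau_c$.

For the opposite bound, restrict Eq.~(\ref{var}) to fields with
$\Pi e=e$. For a function $g(\tau_c)$ and any constant $y$,
\[
(g,L_cg)=(g-y,L_c(g-y))\le\la(g-y)^2/\tau\ra,
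\]
because $k_c\ge0$. Let $\cD(g)$ be the minimum of the right side over
$y$. Then
\begin{equation}\label{ren}
\frac1{\tau_i}\le\frac1{\tau_i^{\rm ren}}\equiv
\inf_e\Big\la\frac{|e|^2}{\tau_0}+\sum_{c\ne0}\cD_c(e)\Big\ra ,
\end{equation}
where $\cD_c$ acts on the variable $\tau_c$. This infimum depends only
on the distribution of $\tau$. Altogether,
\begin{equation}\label{extreme}
\tau_i^{\rm ren}\le\tau_i\le\tau_i^{\rm fr},\qquad i=\sigma,s .
\end{equation}
Neither limit can be improved. The upper one is realized by the frozen
mosaic. For any distribution with finitely many $\tau$'s, the Appendix
constructs a {\em renewing} mosaic that realizes the lower one. In it,
a cell forgets its past each time it turns fluid.

Equation~(\ref{ren}) yields a ceiling with no undetermined constants.
We use a single-cell trial field of the Beran type \cite{Beran}. Let
$w_c$ be the field induced by $e_0$ around a perfectly conducting
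sphere that circumscribes cell $c$. Inside the sphere, $w_c=-e_0$. The
integral of $|w_c|^2$ is three times the volume of the sphere, or
$\alpha=5\sqrt5\pi/8\simeq4.39$ times that of the cell. Of this, the
part $m=\alpha-1$ lies outside the cell. Take
\[
u=\sum_c[1-g(\tau_c)]\,w_c,\qquad\la g\ra=1 .
\]
The terms are independent with zero mean, so the sum converges in mean
square and the cross terms vanish. For any $y$, Eq.~(\ref{ren}) gives
\[
\frac1{\tau_\sigma}\le\Big\la\frac{g^2}\tau\Big\ra+m\nu\,{\rm Var}\,g
+m\Big\la\frac{(g-\alpha y/m)^2}{\tau}\Big\ra .
\]
Substitute $g=y+(1-y)g_1$, with $\la g_1\ra=1$. The right side becomes
\[
(1-y)^2\big[\la(\alpha/\tau+m\nu)g_1^2\ra-m\nu\big]+\alpha\nu y^2/m .
\]
The bracket is smallest for $g_1\propto(\alpha/\tau+m\nu)^{-1}$. It
then equals $m\nu\Phi/(1-\Phi)$, where
\begin{equation}
\Phi=\Big\la\frac1{1+m\nu\tau/\alpha}\Big\ra .
\end{equation}
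Minimizing over $y$ and using Eq.~(\ref{wiener}), we find
\begin{equation}\label{closed}
R\le R_0\left[\frac{1-\Phi}{m\Phi}+\frac m\alpha\right]^{-1}.
\end{equation}
By Jensen's inequality, $\Phi\le\alpha/(\alpha+m)$. The bracket in
Eq.~(\ref{closed}) therefore exceeds unity unless $\tau$ takes a single
value. For a broad distribution, $\Phi$ is roughly the small fraction
of cells that are faster than the mean rate.

For very broad distributions, Eq.~(\ref{main}) does much better. Let
$p_c\simeq0.175$ be the site percolation threshold of the tiling
\cite{DD}, and define $t(x)$ by $1-P(t(x))=x$. Since
$1-P=\la1-e^{-N_t}\ra$, the fraction $p$ of relaxed cells obeys
\begin{equation}\label{pn}
1-P-n\le p\le\frac{1-P}{1-e^{-n}} .
\end{equation}
Fix a small $\delta>0$. At $t=t(p_c-\delta)$, a large enough $n$
ensures $p\le p_c-\delta/2$. Subcritical clusters have exponentially
decaying diameters \cite{AB}, so Eq.~(\ref{cl1}) bounds
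$t/\tau_\sigma$. At $t=t(1-p_c+\delta)$, the choice $n=\delta/2$ makes
the unrelaxed cells subcritical, so Eq.~(\ref{cl2}) bounds $\tau_s/t$.

The converse estimates use percolation of the opposite kind of cell.
At $t=t(p_c+\delta)$ and $n=\delta/2$, the relaxed cells have density
at least $p_c+\delta/2$. At $t=t(1-p_c-\delta)$ and large $n$, the same
is true of the unrelaxed cells. Equations~(\ref{sup1}) and
(\ref{sup2}) of the Appendix then bound $\tau_\sigma/t$ and $t/\tau_s$,
respectively. Collecting the four results,
\begin{align}
\frac{t(p_c-\delta)}{C_\delta}&\le\tau_\sigma\le
C_\delta\,t(p_c+\delta),\label{q1}\\
\frac{t(1-p_c-\delta)}{C_\delta}&\le\tau_s\le
C_\delta\,t(1-p_c+\delta).\label{q2}
\end{align}
For a frozen mosaic, this is the known picture of two thresholds
\cite{AHL,LL,SRM,Dyre}. What Eq.~(\ref{main}) adds is that one
constant $C_\delta$ serves for every barrier distribution {\em and
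every exchange dynamics}. In particular, suppose that cooling merely
rescales the times $t(x)$ appearing here. Then $R$ stays bounded,
however the lifetime of the heterogeneities changes.

Let us apply these results to the cut-off RFOT distribution
\cite{XW,L07}. With $z$ a standard Gaussian variable, $D$ the
fragility, and $F_{\rm mp}$ the most probable barrier, it is given by
\begin{equation}
\frac{F}{F_{\rm mp}}=\left[1+\frac{\max(z,0)}{2\sqrt D}\right]^{-1}.
\end{equation}
As $F_{\rm mp}/k_BT\to\infty$, the quantity
$(k_BT/F_{\rm mp})\ln[t(x)/\tm]$ tends to the $x$-quantile of
$F/F_{\rm mp}$. We take this limit in Eqs.~(\ref{q1}) and (\ref{q2}),
and then let $\delta\to0$. Since $1-p_c>1/2$, the viscosity has the
barrier $F_{\rm mp}$, and
\begin{equation}\label{walden}
\frac{\ln(\tau_\sigma/\tm)}{\ln(\tau_s/\tm)}\;\to\;
\left[1+\frac{z_c}{2\sqrt D}\right]^{-1},
\end{equation}
where $z_c\simeq0.93$ is exceeded with probability $p_c$. At $D=4$ the
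exponent is $0.81$. The average $\la\tau^{-1}\ra$ would instead give
zero, because arbitrarily small $F/F_{\rm mp}$ occur with a probability
independent of temperature. The ratio $R/R_0$ thus vanishes
exponentially in $F_{\rm mp}/k_BT$.

At laboratory temperatures, the improvement for which we have explicit
constants is more modest. Consider the most fragile case of
Ref.~\cite{L07}, $D=4$ and $F_{\rm mp}/k_BT=37$. The integral for $\nu$
has its saddle point at $z\simeq3$, which gives $R_0\approx3\times10^4$.
The integrand of $\Phi$ switches on near $z\simeq1.6$, which gives
$\Phi\approx0.06$. With these rough values, Eq.~(\ref{closed}) lowers
the ceiling to about $6\times10^3$. The leading exponential implied by
Eq.~(\ref{walden}) is $e^7\approx10^3$; we have not determined its
prefactor.

\section{Conclusions}

We have reduced the viscosity and the intrinsic conductivity of a
fluctuating mosaic to static problems, from above and from below. The
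reduction, Eq.~(\ref{main}), assumes local Maxwell relaxation with
uniform high-frequency constants, driven by a structure that obeys
detailed balance. It involves no effective-medium approximation, and it
allows for any exchange or facilitation. Its only input is a map of
accumulated relaxation, of the kind routinely drawn in studies of
dynamic heterogeneity.

Lubchenko's proposal that one structural process can produce two time
scales survives, but the product $\la\tau\ra\la\tau^{-1}\ra$ is only an
upper bound on their ratio. Rare fast regions dominate this product,
yet they add little to the steady current unless the rearranged
clusters are extended. For independent regions, the barrier
distribution confines each relaxation time between its renewing and
frozen values, and these have the same activation barrier at low
temperatures.

The test for a separate conduction mechanism becomes correspondingly
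stricter. Suppose that a melt obeys the local Maxwell laws but violates
Eq.~(\ref{closed}), even with $R<R_0$. Then either its regions are
correlated, or some charge moves without structural rearrangement. A
violation of the upper bound in Eq.~(\ref{main}) could not be blamed
on correlations.

\section*{Appendix}

We first derive Eqs.~(\ref{cl1}) and (\ref{cl2}), assuming that the
moments appearing in them are finite. Related cluster constructions
are used in the theory of suspensions \cite{DG}. Distinct clusters of
the same kind are separated by at least a fixed distance. Each cluster
$B$, with centroid $\br_B$, thus has a smooth cutoff $\zeta_B$ that
equals 1 on $B$ and vanishes outside a thin shell around it. The
supports are disjoint, and the first two derivatives are bounded by
$C$. For the relaxed clusters, take
\[
f=e_0-\nabla\sum_B\zeta_B\,e_0\cdot(\br-\br_B).
\]
This field vanishes on the relaxed cells. In the shell of a cluster of
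diameter $\ell$ it is at most $C(1+\ell)$, and each cell meets at most
14 shells. Hence $\|f\|^2\le C(1+\la\ell_r^2\ra)$. Since $N_t\le n$
wherever $f\ne0$, Eq.~(\ref{upper}) gives Eq.~(\ref{cl1}).

For the unrelaxed clusters, $e_0$ is a traceless tensor. Take the
incompressible flow
\[
{\bm v}=\tfrac13\nabla\times\sum_B\zeta_B\,
(\br-\br_B)\times[e_0(\br-\br_B)],
\]
which equals $-e_0(\br-\br_B)$ on $B$. Let $j$ be $e_0$ plus the strain
rate of $\bm v$. Then $j$ vanishes on the unrelaxed cells, and
$\|j\|^2\le C(1+\la\ell_u^4\ra)$. Moreover, $(j,e)=1$ for every trial
stress $e$. By the Schwarz inequality,
$\cK_s[1-e^{-N_t}]\ge(1-e^{-n})/\|j\|^2$, which gives Eq.~(\ref{cl2}).

Next, let cells be marked independently with probability $p>p_c$.
Choose a lattice vector $\bm a$. If the cell at $\bm x$ belongs to the
infinite marked cluster, let ${\bm y}={\bm x}+l{\bm a}$ be the next
such cell along $\bm a$. Join the two by a shortest marked path, of $M$
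cells. We use the standard fact that all moments of $M$ are finite
\cite{super}. The cited proofs are written for the simple cubic
lattice, and we take this fact as given for the present tiling. It
enters only the upper bound in Eq.~(\ref{q1}) and the lower bound in
Eq.~(\ref{q2}). None of our ceilings on $R$ relies on it.

Let $j$ be a homogeneous strain rate with mean $\bar\jmath$. It
suffices to consider flows $\bar\jmath\,\br+{\bm v}'$ with ${\bm v}'$
homogeneous and square integrable, since cutting off small and large
wavevectors approximates any $j$ in mean square. Write $|j|_c$ for the
$L^2$ norm of $j$ over cell $c$. By Korn's inequality, the flow on two
adjacent cells $c,c'$ differs in $L^2$ from a rigid motion by at most
$C(|j|_c+|j|_{c'})$. Successive rigid motions along the path are thus
close on their common cell, and their difference grows at most linearly
with distance. A rigid motion does not stretch the segment from $\bm x$
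to $\bm y$. The cell-averaged velocities $\bm V$ therefore satisfy
\[
|{\bm a}\cdot({\bm V}_{\bm y}-{\bm V}_{\bm x})|\le
CM\sum_{c\,\in\,{\rm path}}|j|_c .
\]
Now average, counting zero when $\bm x$ is not in the infinite cluster.
The segments from $\bm x$ to $\bm y$ tile the line. Hence $l$ averages
to 1 and the contribution of ${\bm v}'$ cancels. Let $\chi$ be the
indicator of the marked cells. The Schwarz inequality gives
\[
|{\bm a}\cdot\bar\jmath\,{\bm a}|\le C\,\la\chi|j|^2\ra^{1/2}
\sum_c\la M^2\,1_{c\,\in\,{\rm path}}\ra^{1/2}.
\]
The sum converges, because a distant cell can lie on the path only if
$M$ is large. Six suitable vectors $\bm a$ determine $\bar\jmath$, and
so
\begin{equation}\label{chain}
\la\chi|j|^2\ra\ge\rho(p)\,|\bar\jmath|^2,\qquad\rho(p)>0 .
\end{equation}
Marking more cells only increases the left side, so $\rho$ may be taken
nondecreasing. The same proof, with the Poincar\'e inequality in place
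of Korn's, gives Eq.~(\ref{chain}) for curl-free vector fields.

If the relaxed cells have density $p>p_c$, the vector form of
Eq.~(\ref{chain}) gives at once
\begin{equation}\label{sup1}
t/\tau_\sigma\ge\cK_\sigma[1-e^{-N_t}]\ge(1-e^{-n})\,\rho(p).
\end{equation}
If instead $1-p>p_c$, put $\kappa=2+N_t$ and let $e$ be the stress that
minimizes Eq.~(\ref{K}). Then $\Gamma\kappa e=0$, so
$j=\kappa e/\cK_s$ is a strain rate. It satisfies $(j,e_0)=1$ and
$\la|j|^2/\kappa\ra=1/\cK_s$. Since $\kappa\le2+n$ on the unrelaxed
cells, Eq.~(\ref{chain}) gives
\begin{equation}\label{sup2}
t/\tau_s\le\cK_s[2+N_t]\le(2+n)/\rho(1-p).
\end{equation}

Finally, we construct the renewing mosaic. Let $\tau$ take finitely
many values, and let $h$ be multiplication by $1/\tau$ on functions of
$\tau$. Choose an orthonormal basis with $\phi_0$ a positive multiple
of $1/\tau$, in which $h$ is diagonal on the complement of $\phi_0$.
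None of the elements $h_{0i}$, $i\ge1$, can vanish, since no
eigenvector of $h$ is orthogonal to $1/\tau$. We may thus choose the
signs so that $h_{0i}<0$. Define
\[
k=\frac{\la\tau^{-2}\ra}{\nu}\,|\phi_0\ra\la\phi_0|,\qquad L=h-k .
\]
Then $L1=0$, and $(g,Lg)=\la g^2/\tau\ra-\la g/\tau\ra^2/\nu=\cD(g)$.
Put $\mu_i=(\phi_i,1)$. We have $\mu_0>0$, and row $i$ of $L1=0$ reads
$h_{i0}\mu_0+h_{ii}\mu_i=0$, so that all $\mu_i>0$. Consider the Markov
chain with transition rates
\[
W_{i\to0}=-h_{0i}\mu_0/\mu_i,\qquad W_{0\to i}=-h_{0i}\mu_i/\mu_0 .
\]
It obeys detailed balance with the weights $\mu_i^2$. The unitary map
$G\mapsto\sum_i\mu_iG(i)\phi_i$ preserves constants and takes its
generator to $-L$. The chain describes traps $i\ge1$, with $k=0$, that
communicate only through a single fluid state $0$. It has the
prescribed $P(t)$, and it turns Eq.~(\ref{ren}) into an equality.

\end{document}
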